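\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks[1]

\title[Corank Formulas for Young's Lattice in a Rectangle]
{Corank Formulas for\\ Young's Lattice in a Rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matchings with bounded crossing and nesting numbers are counted by
closed walks on the partitions inside a $k\times j$ rectangle. Chen,
Deng, Du, Stanley, and Yan left open when the adjacency matrix of this
graph is invertible. We prove that this happens exactly when $kj$ is odd
and every prime factor of $k+j+1$ exceeds $\min(k,j)$. We also express
the corank as a coefficient of a product. The factors are given in closed
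form when $k+j+1$ has at most two odd prime factors below $2\min(k,j)$.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k$ and $j$, let $L(k,j)$ be the graph on the
partitions with at most $j$ parts, each at most $k$, in which two
partitions are adjacent if their diagrams differ by one square. Let
$A_{k,j}$ be its adjacency matrix, and call the dimension of the kernel
the \emph{corank}. Throughout we write
$$m=k+j+1,\qquad d=\min(k,j),\qquad [n]=\{1,2,\dots,n\}.$$
The spectrum of $A_{k,j}$ is known.

\begin{thm}[Grabiner \cite{Grabiner}; see also \cite{CDDSY}]\label{t-spec}
The eigenvalues of $A_{k,j}$, listed with multiplicity, are
\begin{equation}\label{e-theta}
\theta_S=\sum_{r\in S}2\cos\frac{\pi r}{m},
\qquad S\subseteq[m-1],\quad |S|=j.
\end{equation}
\end{thm}

Chen, Deng, Du, Stanley, and Yan \cite{CDDSY} used $A_{k,j}$ as a
transfer matrix for matchings with bounded crossing and nesting numbers.
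The degree of the resulting denominator is half the rank of $A_{k,j}$,
which led them to the problem of deciding when $A_{k,j}$ is invertible.
They settled the case $d=1$, listed the invertible cases with
$k+j\le12$, and proved that $kj$ must be odd. They also reported a
computation of Burns: $A_{3,11}$ has corank $6$, although $3\cdot11$ is
odd. Our main theorem solves the problem for all $k$ and $j$.

\begin{thm}\label{t-main}
The matrix $A_{k,j}$ is invertible if and only if $kj$ is odd and every
prime factor of $k+j+1$ is larger than $\min(k,j)$.
\end{thm}

Section 2 defines three polynomials $V_R$, $E_R$, $O_R$ for each odd
squarefree number $R$, and compares our problem with earlier work on
vanishing sums of roots of unity. It also contains applications,
including a formula for $d=3$ that explains the number found by Burns.

Section 3 gives a short proof of Theorem \ref{t-spec}. We include it to
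keep the paper self-contained, and because the eigenvectors show how much
of the denominator cancels.

Section 4 proves Theorem \ref{t-main}. We symmetrize a vanishing sum
\eqref{e-theta} into a set of $2m$th roots of unity, fold this set into a
signed sum of roots of odd order, and then cut the sum into slices, one
prime at a time. The same steps count the vanishing sums:

\begin{thm}\label{t-corank}
Let $R$ be a product of distinct odd prime factors of $m$ that includes
all those smaller than $2d$. Let $\epsilon=1$ if $m$ is even and
$\epsilon=0$ if $m$ is odd, and put $w=z/(1+z^2)$. Then the corank of
$A_{k,j}$ is the coefficient of $z^d$ in
\begin{equation}\label{e-product}
(1+z)^{\epsilon}\,(1+z^2)^{(m-1-\epsilon)/2}\,
E_R(w)\,O_R(w)^{\epsilon}\,V_R(w)^{(m/R-1-\epsilon)/2}.
\end{equation}
\end{thm}

We evaluate the factors in closed form when $R$ has at most two prime
factors. This covers all $k+j\le103$ and all rectangles with $d\le3$. For
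other $R$ we have no closed form, only the finite sums of Proposition
\ref{p-peel}.

\section{Definitions, related work, and applications}

This section describes the factors in \eqref{e-product}, recalls the
results closest to ours, and works out some consequences of Theorems
\ref{t-main} and \ref{t-corank}.

\subsection{Definitions}
Let $\mu_n$ be the group of complex $n$th roots of unity. For a function
$f\colon\mu_n\to\ZZ$, let $|f|$ be the size of its support, and let
$$\sigma(f)=\sum_{\eta\in\mu_n}f(\eta)\,\eta .$$
We call $f$ a \emph{relation} if $\sigma(f)=0$. We say that $f$ is
\emph{even} if $f(\bar\eta)=f(\eta)$ for all $\eta$, and \emph{odd} if
$f(\bar\eta)=-f(\eta)$ for all $\eta$. The indicator function of a set
$T$ is $1_T$, and $\chi(P)$ is $1$ or $0$ according as the statement $P$
holds or fails.

Let $R$ be odd and squarefree. With $f$ ranging over the relations
$\mu_R\to\{-1,0,1\}$, define
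\begin{equation}\label{e-VEO}
V_R(w)=\sum_{f}w^{|f|},\qquad
E_R(w)=\sum_{\substack{f\text{ even}\\ f(1)=0}}w^{|f|/2},\qquad
O_R(w)=\sum_{f\text{ odd}}w^{|f|/2}.
\end{equation}
The following evaluations are proved in Section 4.

\begin{prop}\label{p-closed}
We have $V_1=E_1=O_1=1$. For an odd prime $p$ we have $V_p=1+2w^p$ and
$E_p=O_p=1$. For distinct odd primes $p=2p'+1$ and $q=2q'+1$ we have
\begin{align*}
V_{pq}&=(1+2w^p)^q+(1+2w^q)^p-1-2w^{pq}
 +\sum_{s=1}^{p-1}\sum_{t=1}^{q-1}\binom ps\binom qt w^{sq+tp-2st},\\
O_{pq}&=(1+2w^p)^{q'}+(1+2w^q)^{p'}-1,\\
E_{pq}&=O_{pq}
 +2\sum_{s=1}^{p'}\sum_{t=1}^{q'}\binom{p'}s\binom{q'}t w^{sq+tp-4st}.
\end{align*}
\end{prop}

\subsection{Related work}
Draw a perfect matching of $[2n]$ by arcs above a line. Let $g_{k,j}(n)$
count the matchings in which at most $k$ arcs cross pairwise and at most
$j$ arcs are pairwise nested. By \cite{CDDSY}, this is the number of
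closed walks of length $2n$ in $L(k,j)$ that start at the empty
partition. Since $L(k,j)$ is bipartite, there is a polynomial $D_{k,j}$
with $D_{k,j}(x^2)=\det(I-xA_{k,j})$. It is a denominator of
$$F_{k,j}(x)=\sum_{n\ge0}g_{k,j}(n)x^n,$$
and, as observed in \cite{CDDSY},
$$2\deg D_{k,j}=\rank A_{k,j}=\binom{k+j}{j}-\corank A_{k,j}.$$

Theorem \ref{t-spec} turns our problem into one about vanishing sums of
roots of unity. The slicing method that we use for such sums is
classical; see Mann \cite{Mann}, Conway and Jones \cite{CJ}, and Lam and
Leung \cite{LL}. Short vanishing sums are classified in \cite{CJ} and by
Poonen and Rubinstein \cite{PR}, and for small $d$ the corank could be
read from these lists. Sivek \cite{Sivek} proved that some $j$ distinct
$n$th roots of unity have sum zero if and only if both $j$ and $n-j$ are
sums of prime factors of $n$, with repetition allowed. That criterion
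does not decide our problem. Our sets consist of $2j$ elements of
$\mu_{2m}$, so it is always satisfied; the obstruction comes from
requiring them to be closed under conjugation and to avoid $\pm1$.

The closest analogue of Theorem \ref{t-main} is due to Cotti
\cite{Cotti}. He considered quantum multiplication by the first Chern
class of the Grassmannian $\mathrm{Gr}(j,m)$, whose eigenvalues are
proportional to the sums of $j$ distinct elements of $\mu_m$. If $p$ is
the least prime factor of $m$, the two results compare as follows.
$$\begin{array}{l||l}
\mathrm{Gr}(j,m) & L(k,j),\ kj\text{ odd}\\\hline
j\text{ particles on a cycle} & j\text{ particles on a path}\\
\text{sums of roots of unity} & \text{sums of cosines}\\
\text{a repeated eigenvalue} & \text{a zero eigenvalue}\\
\quad\text{if and only if }p\le\min(j,m-j) &
\quad\text{if and only if }p\le\min(j,k)
\end{array}$$

\subsection{Applications}
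Two consequences of Theorem \ref{t-main} are immediate.

\begin{cor}
\begin{enumerate}
\item The matrix $A_{k,k}$ is invertible if and only if $2k+1$ is a prime
congruent to $3$ modulo $4$.
\item For fixed odd $j\ge3$, the set of $k$ for which $A_{k,j}$ is
invertible has density $\prod_{p\le j}(1-1/p)$, where $p$ ranges over
primes.
\end{enumerate}
\end{cor}

For $m=15$, Proposition \ref{p-closed} gives
$E_{15}=1+6w^3+4w^4+2w^5+4w^6$, and \eqref{e-product} becomes
$(1+z^2)^7E_{15}(w)$. The coranks of $A_{14-j,j}$ for $j=1,\dots,7$ are
therefore
$$0,\ 7,\ 6,\ 25,\ 26,\ 51,\ 40.$$
The third of them is the value found by Burns.

For $k\ge2$ we get $\corank A_{k,2}=\lfloor k/2\rfloor+1$. For $k\ge3$
and $m=k+4$ we get
\begin{equation}\label{e-three}
\corank A_{k,3}=\chi(2\mid m)\Big(\frac m2-1\Big)
+2\chi(3\mid m)\Big\lfloor\frac{m-3}6\Big\rfloor+2\chi(15\mid m).
\end{equation}

\begin{proof}[Proof of \eqref{e-three}]
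Take $R=\gcd(m,15)$. The product of the last three factors of
\eqref{e-product} has the form $1+cw^3+\cdots$, so the corank is
$\epsilon(m/2-1)+c$. If $R=1$ or $R=5$, then $c=0$. If $R=3$, then
$c=m/3-1-\epsilon=2\lfloor(m-3)/6\rfloor$. The coefficients of $w^3$ in
$E_{15}$, $O_{15}$, $V_{15}$ are $6$, $4$, $10$. Hence for $R=15$ we have
$c=6+4\epsilon+5(m/15-1-\epsilon)=m/3+1-\epsilon$.
\end{proof}

Every fixed number of rows behaves in a similar way.

\begin{cor}\label{c-quasi}
Fix $j$ and let $k\ge j$. On each residue class of $m$ modulo the product
of the primes not exceeding $2j$, the corank of $A_{k,j}$ is a polynomial
in $m$. If $kj$ is odd and the least prime factor $p$ of $m$ is at most
$j$, then the leading term is
$$\frac{m^{t+1}}{p\,2^t\,t!},\qquad t=\frac{j-p}2 .$$
\end{cor}

\begin{proof}
Choose the least $R$ allowed in Theorem \ref{t-corank}. Then $R$ and
$\epsilon$ are constant on the class. So \eqref{e-product} equals
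$G(z)\exp(mH(z))$, where $G$ does not depend on $m$, $G(0)=1$, and
$$H(z)=\frac12\log(1+z^2)+\frac1{2R}\log V_R(w).$$
Since $H(0)=0$, the coefficient of $z^j$ is a polynomial in $m$.

In the second assertion $\epsilon=0$, and $p$ is the least prime factor
of $R$. Lemma \ref{l-gap} below gives $V_R=1+(2R/p)w^p+O(w^{p+1})$ and
$E_R=1+O(w^p)$. Thus the even part of $H$ starts with $z^2/2$, the odd
part of $H$ starts with $z^p/p$, and the odd part of $G$ is $O(z^p)$. For
$s\ge1$ it follows that the odd part of $GH^s/s!$ starts with
$$\frac{z^{p+2(s-1)}}{p\,2^{s-1}(s-1)!}.$$
The largest $s$ that contributes to $z^j$ is therefore $t+1$.
\end{proof}

\section{The Reflection Principle in an Alcove}

Adding $\delta=(j,j-1,\dots,1)$ to a partition identifies the vertices of
$L(k,j)$ with the integer points $\nu$ of the alcove
$$m>\nu_1>\nu_2>\dots>\nu_j>0.$$
Two points are adjacent if they differ by a unit coordinate vector $e_s$.
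We use the reflection principle of Gessel and Zeilberger \cite{GZ},
written in terms of alternants as in Xin \cite[Section 3]{Xin}. Put
$\xi=e^{\pi i/m}$ and
$$a_\nu(x)=\det\big(x_t^{\nu_s}-x_t^{-\nu_s}\big)_{1\le t,s\le j}.$$

\subsection{The Eigenvalues}

\begin{proof}[Proof of Theorem \ref{t-spec}]
Expanding the determinant, we see that
\begin{equation}\label{e-pieri}
a_\nu(x)\sum_{t=1}^j(x_t+x_t^{-1})
=\sum_{s=1}^j\big(a_{\nu+e_s}(x)+a_{\nu-e_s}(x)\big).
\end{equation}
For $S=\{r_1>\dots>r_j\}\subseteq[m-1]$, let
$u_S(\nu)=a_\nu(\xi^{r_1},\dots,\xi^{r_j})$. This vanishes if
$\nu_s=\nu_{s+1}$ for some $s$, if $\nu_j=0$, or if $\nu_1=m$. A step
that leaves the alcove lands on such a point. Hence \eqref{e-pieri} says
that $A_{k,j}u_S=\theta_Su_S$.

The numbers $u_S(\nu)$ are the $j\times j$ minors of
$M=(\xi^{rs}-\xi^{-rs})_{r,s\in[m-1]}$, and $MM^*=2mI$. By the
Cauchy--Binet formula the $u_S$ are orthogonal, each with squared norm
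$(2m)^j$. There are $\binom{k+j}{j}$ of them, so they form a basis.
\end{proof}

\subsection{The Reduced Denominator}
The same basis yields Grabiner's formula for the walks, which we write as
\begin{equation}\label{e-F}
F_{k,j}(x)=\frac1{(2m)^j}\sum_{S}\frac{|u_S(\delta)|^2}{1-\theta_S^2x}.
\end{equation}

\begin{prop}
In lowest terms, $F_{k,j}(x)$ has denominator $\prod(1-\theta^2x)$, where
$\theta$ ranges over the distinct positive eigenvalues of $A_{k,j}$. If
$m$ is prime, the degree of this denominator is
$$\sum_{\substack{1\le s\le d\\ s\equiv d\ (\mathrm{mod}\ 2)}}
2^{s-1}\binom{(m-1)/2}{s}.$$
\end{prop}

\begin{proof}
The Vandermonde determinant gives
$$a_\delta(x)=\prod_t(x_t-x_t^{-1})
\prod_{s<t}(x_s+x_s^{-1}-x_t-x_t^{-1}).$$
So every numerator in \eqref{e-F} is positive, and no pole cancels. The
spectrum is symmetric about $0$, and the first assertion follows.

Let $m=2h+1$ be prime. Transposing diagrams, we may assume $j=d\le h$.
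The numbers $2\cos(\pi r/m)$ with $r\in[m-1]$ are the numbers
$\pm2\cos(2\pi a/m)$ with $a\in[h]$, and these $h$ cosines are linearly
independent over $\QQ$. The distinct eigenvalues thus correspond to the
vectors in $\{-1,0,1\}^h$ with $s$ nonzero entries, where $s\le d$ and
$d-s$ is even.
\end{proof}

For example, $D_{3,3}$ has degree $10$, while the reduced denominator of
$F_{3,3}$ has degree $7$.

\section{Invertibility and the Corank}

Call a set $T\subseteq\mu_{2m}\setminus\{1,-1\}$ \emph{admissible} if it
is closed under complex conjugation and its elements have sum zero.
Transposing diagrams shows that $L(k,j)$ and $L(j,k)$ are isomorphic.
Replacing $S$ by $\{\xi^{\pm r}:r\in S\}$ in Theorem \ref{t-spec}, we
therefore obtain
\begin{equation}\label{e-adm}
\corank A_{k,j}=\#\{T\text{ admissible}:|T|=2d\}.
\end{equation}

\subsection{Slicing}
Suppose that $n=n_0\ell$, where $\ell$ is a prime not dividing $n_0$. The
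\emph{slices} of $f\colon\mu_n\to\ZZ$ are the $\ell$ functions on
$\mu_{n_0}$ given by $f_\beta(\alpha)=f(\alpha\beta)$, for
$\beta\in\mu_\ell$. The next lemma is standard \cite{CJ,LL,Mann}.

\begin{lem}\label{l-slice}
Let $f\colon\mu_n\to\ZZ$.
\begin{enumerate}
\item[(i)] Let $n_0$ be a divisor of $n$ with the same prime factors as
$n$. Then $f$ is a relation if and only if its restriction to every coset
of $\mu_{n_0}$, extended by zero, is a relation.
\item[(ii)] Let $n=n_0\ell$ as above. Then $f$ is a relation if and only
if $\sigma(f_\beta)$ does not depend on $\beta$. In particular, the
relations on $\mu_\ell$ are the constant functions.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the degree of $\QQ(\mu_n)$ over $\QQ(\mu_{n_0})$ is
$\varphi(n)/\varphi(n_0)=n/n_0$. So if $\zeta$ generates $\mu_n$, the
coset representatives $1,\zeta,\dots,\zeta^{n/n_0-1}$ are linearly
independent over $\QQ(\mu_{n_0})$.

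In (ii), the degree is $\ell-1$. Up to a scalar, the only linear
dependence over $\QQ(\mu_{n_0})$ among the elements of $\mu_\ell$ is
therefore $\sum_\beta\beta=0$. Now use
$\sigma(f)=\sum_\beta\sigma(f_\beta)\beta$.
\end{proof}

The invertibility criterion rests on the following gap in the sizes of
relations. It is close to the lower bounds in \cite{CJ,LL}, and we prove
the form that we need.

\begin{lem}\label{l-gap}
Let $p$ be an odd prime, and let $n>1$ have no prime factor smaller than
$p$. Let $f\colon\mu_n\to\ZZ$ be a nonzero relation. Then $|f|\ge p$. If
$|f|<2p$, then $f$ is a multiple of the indicator function of a coset of
$\mu_q$, for some prime $q$ dividing $n$. In particular, if $|f|$ is
even, then $|f|\ge2p$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n$ is prime, then $f$ is constant and the
lemma holds.

Suppose that $f$ restricts to a relation on every coset of $\mu_{n_0}$,
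for some divisor $n_0$ with $1<n_0<n$. After a rotation, the induction
hypothesis applies to each nonzero restriction, so each has size at least
$p$. If $|f|<2p$, there is only one of them, and it has the required
form. By Lemma \ref{l-slice}(i), this settles the case where $n$ is not
squarefree.

Now let $n$ be squarefree and composite, and write $n=n_0\ell$ with
$\ell$ its largest prime factor. Then $\ell\ge p+2$. By Lemma
\ref{l-slice}(ii), the numbers $\sigma(f_\beta)$ have a common value
$\theta$. If $\theta=0$, the preceding paragraph applies.

If $\theta\ne0$, then every slice is nonzero, so $|f|\ge\ell>p$. Assume
that $|f|<2p$. Since $2p<2\ell$, some slice $g$ has $|g|=1$. If another
slice $g'$ differs from $g$, then $g'-g$ is a nonzero relation on
$\mu_{n_0}$, and induction gives $|g'|\ge p-1$. But then
$$|f|\ge(p-1)+(\ell-1)\ge2p,$$
a contradiction. Hence every slice equals $g$, and $f$ is a multiple of
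the indicator function of a coset of $\mu_\ell$.
\end{proof}

For odd $n$, the group $\mu_{2n}$ is the disjoint union of $\mu_n$ and
$-\mu_n$. We \emph{fold} a set $U\subseteq\mu_{2n}$ into the function
$$f_U(\eta)=1_U(\eta)-1_U(-\eta),\qquad\eta\in\mu_n.$$
The sum of the elements of $U$ is then $\sigma(f_U)$.

\subsection{Proof of Theorem \ref{t-main}}
Suppose first that $kj$ is even. If $j$ is even, let $S$ consist of $j/2$
pairs $\{r,m-r\}$ with $r<m/2$. If $j$ is odd, then $m$ is even, and we
let $S$ consist of $m/2$ and $(j-1)/2$ such pairs. In both cases
$\theta_S=0$, so $A_{k,j}$ is singular.

From now on let $kj$ be odd. Then $d$ and $m$ are odd, and $m\ge2d+1$.
Let $p$ be the least prime factor of $m$. By \eqref{e-adm}, we must show
that an admissible set of size $2d$ exists if and only if $p\le d$.

Let $T$ be such a set. Then $f_T$ is a relation on $\mu_m$. Put
$$B=\{\eta\in\mu_m:\eta\in T\text{ and }-\eta\in T\}.$$
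The set $B$ is closed under conjugation and does not contain $1$, the
only real element of $\mu_m$. So $|B|$ is even, and
$$|f_T|=2d-2|B|\equiv2\pmod4 .$$
Thus $f_T$ is nonzero and $|f_T|$ is even. Lemma \ref{l-gap} gives
$2p\le|f_T|\le2d$.

Conversely, suppose that $p\le d$. Let $\zeta$ generate $\mu_m$, and put
$C=\zeta\mu_p$. Since $m$ is odd and $m>p$, neither $\zeta$ nor $\zeta^2$
lies in $\mu_p$. Hence $C$, $\bar C$, and $\{1\}$ are disjoint. The other
elements of $\mu_m$ form $(m-1)/2-p\ge d-p$ conjugate pairs
$\{\eta,\bar\eta\}$. Choose $(d-p)/2$ of these pairs. Let $T$ be the
union of $C$, $\bar C$, and the sets $\{\pm\eta,\pm\bar\eta\}$ for the
chosen pairs. Each of these parts has sum zero, so $T$ is admissible, and
$|T|=2p+2(d-p)=2d$. \qed

\subsection{The Product Formula}

\begin{proof}[Proof of Theorem \ref{t-corank}]
We first show that an admissible set $T$ of size $2d$ has sum zero on
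each coset of $\mu_{2R}$. The argument is that of Mann \cite{Mann}. Let
$R'$ be the product of all odd prime factors of $m$. By Lemma
\ref{l-slice}(i), $T$ has sum zero on each coset of $\mu_{2R'}$. Let
$\ell>2d$ be a prime factor of $R'$. Rotate any one coset to $\mu_{2R'}$
and cut it into $\ell$ slices. Since $|T|<\ell$, some slice misses $T$.
By Lemma \ref{l-slice}(ii), all the slices then have sum zero. So we may
replace $R'$ by $R'/\ell$, and repeating this step brings us to $R$.

Put $N=m/R$. The cosets of $\mu_{2R}$ in $\mu_{2m}$ are
$C_c=\xi^c\mu_{2R}$ for $c\in\ZZ/N\ZZ$, and $\bar C_c=C_{-c}$. Consider
all admissible sets $T$ that have sum zero on every $C_c$, and give $T$
the weight $z^{|T|/2}$. By \eqref{e-adm} and the preceding paragraph, the
corank is the coefficient of $z^d$ in the total weight. The sets
$T\cap C_c$ for $0\le c\le N/2$ can be chosen independently, and they
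determine $T$. So the total weight is a product, with three kinds of
factors.

(a) Let $0<c<N/2$. Then $T\cap C_c=\xi^cU$, where $U\subseteq\mu_{2R}$ is
any set for which $f_U$ is a relation. Together with its conjugate it has
weight $z^{|U|}$. Given $f_U$, a point $\eta$ with $f_U(\eta)\neq0$
contributes $z$. A point with $f_U(\eta)=0$ contributes $1+z^2$, because
$U$ contains neither or both of $\pm\eta$. The factor is
$$(1+z^2)^RV_R(w),$$
and it occurs $(N-1-\epsilon)/2$ times.

(b) Let $c=0$. Then $U=T\cap C_0$ is a union of sets $\{\eta,\bar\eta\}$
and $\{-\eta,-\bar\eta\}$ with $\eta\in\mu_R\setminus\{1\}$, each of
weight $z$. So $f_U$ is an even relation with $f_U(1)=0$. Arguing as in
(a) for each of the $(R-1)/2$ conjugate pairs, we obtain
$$(1+z^2)^{(R-1)/2}E_R(w).$$

(c) Let $c=N/2$, which occurs exactly when $\epsilon=1$. As $R$ is odd,
$i=\xi^{RN/2}$ lies in $C_c$. So $T\cap C_c=iU$, where
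$U\subseteq\mu_{2R}$ has sum zero and is closed under
$\alpha\mapsto-\bar\alpha$. The orbits of this map are $\{1,-1\}$ and the
sets $\{\eta,-\bar\eta\}$ with $\eta\in\mu_R\setminus\{1\}$, each of
weight $z$. Hence $f_U$ is an odd relation, and the orbit $\{1,-1\}$ is
optional. The factor is
$$(1+z)(1+z^2)^{(R-1)/2}O_R(w).$$

The exponents of $1+z^2$ add up to $(m-1-\epsilon)/2$, and we arrive at
\eqref{e-product}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-closed}]
The only relation on $\mu_1$ is zero, and the relations on $\mu_p$ are
the constants. This settles $R=1$ and $R=p$.

By Lemma \ref{l-slice}(ii), a function on $\mu_{pq}$ is a relation
exactly when any two of its slices differ by a constant. This means that
$$f(\alpha\beta)=a(\alpha)+b(\beta),\qquad\alpha\in\mu_p,\ \beta\in\mu_q,$$
for some integer functions $a$ and $b$. If $f$ takes values in
$\{-1,0,1\}$, then
\begin{equation}\label{e-osc}
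(\max a-\min a)+(\max b-\min b)\le2 .
\end{equation}

The functions with $a$ constant contribute $(1+2w^p)^q$ to $V_{pq}$, and
those with $b$ constant contribute $(1+2w^q)^p$. The three constant
functions, of total weight $1+2w^{pq}$, have been counted twice. If
neither $a$ nor $b$ is constant, then \eqref{e-osc} forces
\begin{equation}\label{e-mixed}
f(\alpha\beta)=1_P(\alpha)-1_Q(\beta)
\end{equation}
for unique nonempty proper subsets $P\subset\mu_p$ and $Q\subset\mu_q$.
If $|P|=s$ and $|Q|=t$, then $|f|=s(q-t)+t(p-s)$. This gives $V_{pq}$.

If $f$ is even or odd and $f(1)=0$, we may take $a$ and $b$ to be the
restrictions of $f$ to $\mu_p$ and $\mu_q$. For either parity, the
functions with $a=0$ or $b=0$ contribute
$(1+2w^p)^{q'}+(1+2w^q)^{p'}-1$. A nonzero odd function takes both values
$\pm1$, so by \eqref{e-osc} there are no other odd relations. This gives
$O_{pq}$.

The remaining even relations have the form \eqref{e-mixed}, where $P$ and
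$Q$ are closed under conjugation and $1$ lies in both or in neither.
Complementing both sets replaces $f$ by $-f$. We may therefore count the
pairs that avoid $1$ and double the result. For these $|P|=2s$,
$|Q|=2t$, and $|f|/2=sq+tp-4st$, which gives $E_{pq}$.
\end{proof}

\subsection{Many Prime Factors}
For general $R$ we can remove one prime. Define $V_{R,\theta}$,
$E_{R,\theta}$, $O_{R,\theta}$ as in \eqref{e-VEO}, but with the
condition $\sigma(f)=0$ replaced by $\sigma(f)=\theta$. For each $R$,
only finitely many of these polynomials are nonzero.

\begin{prop}\label{p-peel}
If $\ell$ is an odd prime not dividing $R$, then
$$V_{R\ell}=\sum_\theta V_{R,\theta}^{\ell},\qquad
E_{R\ell}=\sum_\theta E_{R,\theta}V_{R,\theta}^{(\ell-1)/2},\qquad
O_{R\ell}=\sum_\theta O_{R,\theta}V_{R,\theta}^{(\ell-1)/2}.$$
\end{prop}

\begin{proof}
The first formula is Lemma \ref{l-slice}(ii). An even or odd function is
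determined by its slice $f_1$, which has the same parity, and by one
arbitrary slice from each pair $\{f_\beta,f_{\bar\beta}\}$ with
$\beta\neq1$. With the upper sign in the even case, we have
$\sigma(f_{\bar\beta})=\pm\overline{\sigma(f_\beta)}$. In particular
$\theta=\sigma(f_1)$ satisfies $\theta=\pm\bar\theta$. So all slices have
sum $\theta$ as soon as the $(\ell-1)/2$ chosen ones do.
\end{proof}

Let $K_m$ be the number of all admissible subsets of $\mu_{2m}$. Then
$K_m-2$ is the sum of the coranks of the matrices $A_{k,j}$ with
$k+j+1=m$. When $R$ contains every odd prime factor of $m$, the proof of
Theorem \ref{t-corank} shows that $K_m$ is the value of \eqref{e-product}
at $z=1$. For $R=1$, $3$, $15$, the quantity $K_m^{1/m}$ therefore tends
to
$$2^{1/2}=1.414\ldots,\qquad10^{1/6}=1.467\ldots,\qquad
146854^{1/30}=1.486\ldots,$$
respectively. With many prime factors the corank can be larger still.

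\begin{prop}\label{p-large}
If $\gamma$ is Euler's constant, then
$$\limsup_{k+j\to\infty}\,(\corank A_{k,j})^{1/(k+j)}
\ge2\exp(-e^{-\gamma}/2)=1.510\ldots.$$
\end{prop}

\begin{proof}
Let $m=2h+1$ be the product of the odd primes up to $y\ge5$. Let $\zeta$
generate $\mu_m$, and put $c_a=\zeta^a+\zeta^{-a}$. An admissible set
amounts to a pair of subsets $P,Q\subseteq[h]$ with
$\sum_{a\in P}c_a=\sum_{a\in Q}c_a$. Let $X=\sum_{a\in P}c_a$ for a
uniformly random subset $P$, and let $\mathcal H$ be the entropy of $X$,
with natural logarithms. Jensen's inequality gives
\begin{equation}\label{e-collision}
K_m=4^h\sum_\theta\Pr(X=\theta)^2\ge2^{m-1}e^{-\mathcal H}.
\end{equation}

Let $J=\{a\in[h]:\gcd(a,m)=1\}$ and $n=|J|=\varphi(m)/2$. As $m$ is
squarefree, the primitive $m$th roots of unity form a $\ZZ$-basis of
$\ZZ[\zeta]$. Hence the $c_a$ with $a\in J$ form a $\ZZ$-basis of the
real elements of $\ZZ[\zeta]$. For $a\in[h]$ let $v_a\in\ZZ^n$ be the
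coordinate vector of $c_a$, and put $G=\sum_{a\in[h]}v_av_a^{T}$. The
unit vectors occur among the $v_a$, so $G-I$ is positive semidefinite.

The coordinate vector of $X$ has covariance matrix $G/4$. Add to it an
independent uniform point of $[0,1)^n$. The result has differential
entropy $\mathcal H$ and covariance matrix $G/4+I/12$, which is at most
$G/3$ in the positive semidefinite order. A Gaussian vector has the
largest differential entropy for a given covariance matrix
\cite[Chapter 8]{CT}. Therefore
\begin{equation}\label{e-entropy}
\mathcal H\le\frac n2\log\frac{2\pi e}3+\frac12\log\det G .
\end{equation}

To bound $\det G$, let $B=(c_{ab})_{b,a\in J}$. Applying the
automorphisms $\zeta\mapsto\zeta^b$, we get $Bv_a=(c_{ab})_{b\in J}$ for
every $a\in[h]$. The $(b,b')$ entry of $BGB^T$ is thus
$$\sum_{a=1}^hc_{ab}c_{ab'}=m\,\chi(b=b')-2 .$$
Hadamard's inequality gives $(\det B)^2\det G\le m^n$. Here $(\det B)^2$
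is the discriminant of the maximal real subfield of $\QQ(\zeta)$. Since
$m$ is not a prime power, $\QQ(\zeta)$ is unramified over this subfield
at all finite primes. So $(\det B)^4$ is the absolute value of the
discriminant of $\QQ(\zeta)$, which is
$m^{2n}\prod_{p\mid m}p^{-2n/(p-1)}$; see \cite[Chapter 2]{Washington}
for both facts. Hence $\det G\le\prod_{p\mid m}p^{n/(p-1)}$, and
\eqref{e-entropy} becomes
$$\mathcal H\le\frac{\varphi(m)}4
\Big(\log\frac{2\pi e}3+\sum_{p\mid m}\frac{\log p}{p-1}\Big).$$

By Mertens' theorems, as $y\to\infty$ the last sum is asymptotic to
$\log y$, and $\varphi(m)/m\sim2e^{-\gamma}/\log y$. So
$\mathcal H\le(e^{-\gamma}/2+o(1))m$. Some matrix $A_{k,j}$ with
$k+j+1=m$ has corank at least $(K_m-2)/m$, and \eqref{e-collision}
finishes the proof.
\end{proof}

We have no matching upper bound. Does equality hold in Proposition
\ref{p-large}?

\begin{thebibliography}{99}

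\bibitem{CDDSY}
W.Y.C. Chen, E.Y.P. Deng, R.R.X. Du, R.P. Stanley, and C.H. Yan,
Crossings and nestings of matchings and partitions,
\emph{Trans. Amer. Math. Soc.}, \textbf{359} (2007) 1555--1575.

\bibitem{CJ}
J.H. Conway and A.J. Jones,
Trigonometric diophantine equations (On vanishing sums of roots of unity),
\emph{Acta Arith.}, \textbf{30} (1976) 229--240.

\bibitem{Cotti}
G. Cotti,
Coalescence phenomenon of quantum cohomology of Grassmannians and the
distribution of prime numbers,
\emph{Int. Math. Res. Not.} (2022) 1454--1493.

\bibitem{CT}
T.M. Cover and J.A. Thomas,
\emph{Elements of Information Theory}, 2nd ed., Wiley, Hoboken, 2006.

\bibitem{GZ}
I.M. Gessel and D. Zeilberger,
Random walk in a Weyl chamber,
\emph{Proc. Amer. Math. Soc.}, \textbf{115} (1992) 27--31.

\bibitem{Grabiner}
D.J. Grabiner,
Random walk in an alcove of an affine Weyl group, and non-colliding
random walks on an interval,
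\emph{J. Combin. Theory Ser. A}, \textbf{97} (2002) 285--306.

\bibitem{LL}
T.Y. Lam and K.H. Leung,
On vanishing sums of roots of unity,
\emph{J. Algebra}, \textbf{224} (2000) 91--109.

\bibitem{Mann}
H.B. Mann,
On linear relations between roots of unity,
\emph{Mathematika}, \textbf{12} (1965) 107--117.

\bibitem{PR}
B. Poonen and M. Rubinstein,
The number of intersection points made by the diagonals of a regular
polygon,
\emph{SIAM J. Discrete Math.}, \textbf{11} (1998) 135--156.

\bibitem{Sivek}
G. Sivek,
On vanishing sums of distinct roots of unity,
\emph{Integers}, \textbf{10} (2010) 365--368.

\bibitem{Washington}
L.C. Washington,
\emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, New York,
1997.

\bibitem{Xin}
G. Xin,
Determinant formulas relating to tableaux of bounded height,
\emph{Adv. in Appl. Math.}, \textbf{45} (2010) 197--211.

\end{thebibliography}
\end{document}
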